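\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\begin{document}

\title{{\bf Normalized Observational Probabilities from Local Operators Summed over an Infinite Spacetime}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The sum of a positive local operator over an infinite homogeneous spacetime is usually expected to diverge. Here it is proved that constraint equations can make it converge, with no cutoff, added reference frame, or rolling field. For a lattice universe with three space dimensions and $N$ Poisson constraints, the maximally mixed state is unnormalizable and gives normalized observational probabilities from such sums if $N\geq 9$. If $N\leq 8$, no state of the model does.
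\end{abstract}

\newpage

In a universe that may contain many copies of an observer, Born's rule does not suffice to give the probabilities of observations \cite{PageBorn}. A simple replacement assigns to each observation $J$ a positive observation operator $O_J$ and sets
\begin{equation}
P(J)=\frac{p_J}{\sum_K p_K},\qquad p_J=\langle O_J\rangle .
\label{rule}
\end{equation}
Page \cite{Page12} showed that this rule can work even for an unnormalizable state, such as the maximally mixed one. In his examples the $O_J$ are chosen to have finite total trace. He left open the case of an infinite universe in which an observation depends on one region only and may occur in any region. Two infinities then arise, one from the identity operators in all the other regions, and one from the sum over regions. He raised the hope that nonlocal constraints, like those of gravity, might cure them.

The first infinity can be treated as a factor common to all observations. However, the second is a divergence of the operators themselves. Giddings, Marolf, and Hartle \cite{GMH} found that the fluctuations of integrated local operators grow with the volume, and they asked whether relational observables can be defined when the volume is infinite. In stable de Sitter spacetime the integrals diverge, because fluctuations trigger the local operator at a fixed rate per volume \cite{GM,KMYZ}.

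The remedies I know of all add something to the problem. One can replace the sum by an average or a weighted sum \cite{PageAvg}, replace the local operator by a nonlocal one \cite{GM,KMYZ}, add a clock or a reference frame \cite{CLPW,ChenXu}, or use fields with classical gradients as coordinates \cite{GMH}. The closest result to the present one is that of Chen and Penington \cite{CP}. They start from an unnormalizable state, obtain convergent time integrals because an inflaton rolls, and construct a trace on the invariant operators. The location in space is still supplied by an observer. Earlier, Carlip \cite{Carlip} had proposed that a drift of the constants of nature could stop observers from fluctuating into existence at late times.

Here I shall give a model in which the unweighted sum of a local operator over all of space and all of time converges. The state is maximally mixed, homogeneous, and stationary, and no field has a drift. The convergence comes from the constraints, as Page hoped, and one can say exactly how many constraints are needed. The model is a lattice theory, not general relativity.

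In more detail, let space be $\mathbb{Z}^3$ and time be $\mathbb{R}$. Write $g=(x,t)$ for a spacetime point or translation, $r=|x|+|t|$, and $\int dg=\sum_x\int dt$. At each site $y$ there are $N$ species of fermions $c_a(y)$, with charges $\sigma_a(y)=c_a^\dagger(y)c_a(y)-\frac12$. They hop freely, with one-particle Hamiltonian $h=-\Delta$, where $\Delta$ is the lattice Laplacian. The one-particle energy is thus $\epsilon(p)=\sum_{i=1}^3(2-2\cos p_i)$. Each species is the source of a potential, through the constraint
\begin{equation}
-\Delta\Phi_a(x,t)=\sigma_a(x,t),\qquad a=1,\ldots,N,
\label{constraint}
\end{equation}
which has the form of the Newtonian limit of the Hamiltonian constraint. One may think of the potentials as setting the local constants of nature, so that an observation can occur only where they lie in a bounded range. I write $\Phi$ for the vector of the $N$ potentials at $g=0$.

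By a state, normalizable or not, I mean a normal weight on a von Neumann algebra. This is an additive and positively homogeneous map from the positive operators to $[0,\infty]$ that respects increasing limits. A maximally mixed state is a trace, that is, a state giving equal values to $B^\dagger B$ and $BB^\dagger$. The fermions alone have the infinite-temperature trace $\tau_0$. Its normalization $\tau_0(1)=1$ removes the common factor from the identity operators in distant regions. In this state the fermions generate an algebra $\cR$ with trivial center, the hyperfinite factor of type II$_1$.

I shall construct an algebra $\cM$, generated by $\cR$ and the potentials, on which (\ref{constraint}) holds and the translations act by automorphisms $\alpha_g$. It has a translation-invariant trace $\tau$ with
\begin{equation}
\tau(b\,f(\Phi))=\tau_0(b)\int f(z)\,d^Nz
\label{tau}
\end{equation}
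for $b\in\cR$ and bounded integrable $f$. The observation operator made from a positive $A\in\cM$ is
\begin{equation}
O(A)=\int dg\,\alpha_g(A).
\label{O}
\end{equation}
No observer in a closed system has access to absolute position or time, so the physical algebra $\cP$ consists of the translation-invariant elements of $\cM$. The result is the following.

\begin{quote}
{\it (i) If $N\geq9$, there is exactly one state $\Tr$ on $\cP$ such that
\begin{equation}
\Tr\,O(A)=\tau(A)\quad\text{for all positive }A\in\cM .
\label{main}
\end{equation}
It is a faithful semifinite trace, and it is unnormalizable, $\Tr\,1=\infty$. If $\tau(A)<\infty$, then $O(A)$ is a densely defined self-adjoint operator. If $A=1_\Omega(\Phi)A\,1_\Omega(\Phi)$, with $1_\Omega$ the indicator function of a bounded set $\Omega\subset\mathbb{R}^N$, then $\Tr\,O(A)$ and $\Tr\,[O(A)^2]$ are both finite.

(ii) If $N\leq8$, then every $O(A)$ takes only the values $0$ and $\infty$. Hence no state on $\cP$ or $\cM$ gives it a finite nonzero expectation value.}
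\end{quote}

For example, take finitely many observations $J$. For each, choose a bounded set $\Omega_J$ of positive volume $|\Omega_J|$ and a nonzero positive operator $b_J$ made from the fermions at finitely many sites. Let $A_J=1_{\Omega_J}(\Phi)\,b_J\,1_{\Omega_J}(\Phi)$ and $O_J=O(A_J)$. For $N\geq9$ the maximally mixed physical state gives
\begin{equation}
P(J)=\frac{|\Omega_J|\,\tau_0(b_J)}{\sum_K|\Omega_K|\,\tau_0(b_K)} .
\label{example}
\end{equation}
The $A_J$ need not be orthogonal or commute. If $b_J$ projects onto a pattern of occupation numbers, then $A_J$ is a projection operator that refers to one region and puts no condition on any other. In that case $O_J$ is just the kind of infinite sum of projection operators left unresolved in \cite{Page12}.

The reason for the number nine is easiest to see classically. Random charges make each potential wander by about $r^{1/2}$ over a separation $r$. Given an observation at the origin, the chance that all $N$ potentials are back in the habitable range at separation $r$ is about $r^{-N/2}$, and $\int^\infty r^{-N/2}r^3dr$ converges just when $N>8$. This resembles P\'olya's distinction between transient and recurrent random walks, whose extensions to stationary processes are studied in \cite{Schmidt,Conze,MV}. A classical analogue of $\Tr$ is Sznitman's infinite measure on transient paths modulo time shifts \cite{Sznitman}. This picture is only a guide, since our potentials at different times do not commute, and since a divergent mean would not by itself imply (ii). In the proof that follows, $c$ and $C$ denote positive constants that may change from line to line.

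The first step is to estimate how fast the potentials wander. For $m\geq0$ define
\begin{equation}
G^m(y)=\int_{[-\pi,\pi]^3}\frac{d^3q}{(2\pi)^3}\,\frac{e^{iq\cdot y}}{\epsilon(q)+m^2},\qquad G=G^0 ,
\end{equation}
and note that $4q^2/\pi^2\leq\epsilon(q)\leq q^2$ in the region of integration. These lattice Green functions obey $0\leq G^m(y)\leq G(0)<\infty$. They are summable for $m>0$ and converge uniformly to $G$ as $m\to0$, but $G$ is not even square summable. Regard them as multiplication operators on the one-particle space $\ell^2(\mathbb{Z}^3)$. Let $u_g$ be $e^{ith}$ followed by the shift by $x$, and put $G^m_g=u_gG^mu_g^\dagger$.

Between momenta $p+q$ and $p$, the operator $G^m_g-G^m$ has the kernel $(e^{i\theta}-1)/(\epsilon(q)+m^2)$, where
\begin{equation}
\theta=t\,[\epsilon(p+q)-\epsilon(p)]-q\cdot x,\qquad |\theta|\leq4|q|r .
\end{equation}
At $m=0$ its squared Hilbert-Schmidt norm is therefore
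\begin{equation}
D(g)^2=\|G_g-G\|_{\HS}^2=\int\frac{d^3p\,d^3q}{(2\pi)^6}\,\frac{|e^{i\theta}-1|^2}{\epsilon(q)^2}.
\end{equation}
The integrand is at most $C\min(1,q^2r^2)/q^4$, whose integral is at most $Cr$. By dominated convergence, $G^m_g-G^m\to G_g-G$ in Hilbert-Schmidt norm, uniformly for bounded $g$.

For a lower bound when $r\geq1$, keep only $|q|\leq\pi/(4r)$. There $|\theta|\leq\pi$, so $|e^{i\theta}-1|\geq2|\theta|/\pi$. Since $\epsilon(p+q)-\epsilon(p)=4\sum_i\sin(p_i+q_i/2)\sin(q_i/2)$, the average of $\theta^2$ over $p$ is $(q\cdot x)^2+2t^2\epsilon(q)$. The integral over $q$ then gives $D^2\geq c(x^2+t^2)/r$. Thus
\begin{equation}
D(g)^2\leq Cr\quad\text{for all }g,\qquad D(g)^2\geq cr\quad\text{for }r\geq1 .
\label{D}
\end{equation}

The second step is to turn these into estimates for the fermions. For a self-adjoint trace-class one-particle operator $X$, let
\[
Q_a(X)=\sum_{y,y'}X_{yy'}c_a^\dagger(y)c_a(y')-\tfrac12\tr X .
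\]
Write $c_a^\dagger(\psi)=\sum_y\psi(y)c_a^\dagger(y)$ and $\|b\|_2^2=\tau_0(b^\dagger b)$. For each species one has
\begin{gather}
e^{iQ(X)}c^\dagger(\psi)e^{-iQ(X)}=c^\dagger(e^{iX}\psi),\qquad \|Q(X)\|_2=\tfrac12\|X\|_{\HS},\label{Q}\\
\tau_0\big(e^{iQ(X)}e^{-iQ(Y)}\big)=e^{-i\,\tr(X-Y)/2}\det\frac{1+e^{iX}e^{-iY}}{2}.\label{det}
\end{gather}
These are the usual formulas for finitely many fermion modes, extended by continuity in the trace norm. Define trace-preserving automorphisms of $\cR$ by
\begin{equation}
\gamma_g(c_a^\dagger(\psi))=c_a^\dagger(u_g\psi),\qquad
\beta_k(c_a^\dagger(\psi))=c_a^\dagger(e^{ik_aG}\psi),\quad k\in\mathbb{R}^N .
\end{equation}
The $\gamma_g$ are the spacetime translations of the fermions.

For $m>0$ the operators $\Phi_a^m(g)=Q_a(G_g^m)$ solve the screened constraint $(-\Delta+m^2)\Phi^m_a=\sigma_a$. Their variance diverges as $m\to0$. Nevertheless the unitary operators
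\begin{equation}
w^m(g,k)=e^{ik\cdot\Phi^m(g)}e^{-ik\cdot\Phi^m(0)}
\label{wm}
\end{equation}
have a limit. They are products over species, so it is enough to check this for one species. Then $\partial_kw^m=iw^mQ(Z^m(k))$, where $Z^m(k)=e^{ikG^m}(G^m_g-G^m)e^{-ikG^m}$. Differentiating $w^m(w^{m'})^\dagger$ and using (\ref{Q}) gives
\begin{equation}
\|w^m(g,k)-w^{m'}(g,k)\|_2\leq\frac12\left|\int_0^k\|Z^m(s)-Z^{m'}(s)\|_{\HS}\,ds\right| .
\end{equation}
By the first step, this tends to zero as $m,m'\to0$, uniformly for bounded $g$ and $k$. On bounded subsets of $\cR$, convergence in this norm is strong convergence of the operators and their adjoints. The limit $w(g,k)\in\cR$ is therefore unitary and strongly continuous in $(g,k)$. It obeys
\begin{align}
w(g,k+k')&=w(g,k)\,\beta_k(w(g,k')),\label{c1}\\
\gamma_g\beta_k\gamma_g^{-1}(b)&=w(g,k)\,\beta_k(b)\,w(g,k)^\dagger,\label{c2}\\
w(g+g',k)&=\gamma_g(w(g',k))\,w(g,k).\label{c3}
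\end{align}
Indeed, for $m>0$ these follow at once from (\ref{wm}) if $\beta_k$ is replaced by conjugation with $e^{ik\cdot\Phi^m(0)}$. That conjugation converges to $\beta_k$ on the generators. It is an isometry for $\|\cdot\|_2$, so it converges on every element of $\cR$.

The key estimate is that, for every $g$ and for $|k|\leq k_0=1/G(0)$,
\begin{equation}
e^{-k^2D(g)^2/4}\leq\tau_0(w(g,k))\leq e^{-k^2D(g)^2/32}.
\label{gauss}
\end{equation}
All three expressions factorize over species, so again consider one. Put $X=kG^m_g$, $Y=kG^m$, and $U=e^{iX}e^{-iY}$. Since $\tr X=\tr Y$, equation (\ref{det}) gives $\chi\equiv\tau_0(w^m)=\det[(1+U)/2]$. Also $\det U=1$, so the identity $1+U^\dagger=U^\dagger(1+U)$ shows that $\chi$ is real. Hence
\begin{equation}
\chi^2=\det\left[1-\tfrac14(U-1)^\dagger(U-1)\right].
\end{equation}
The spectra of $X$ and $Y$ lie in one interval of length at most 1, so $\|U-1\|\leq\|X-Y\|\leq1$. The eigenvalues $\lambda$ of $\frac14(U-1)^\dagger(U-1)$ thus lie in $[0,\frac14]$, where $e^{-2\lambda}\leq1-\lambda\leq e^{-\lambda}$. In particular $\chi$ never vanishes, and it is positive by continuity from $k=0$. It follows that
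\begin{equation}
e^{-\|U-1\|_{\HS}^2/4}\leq\chi\leq e^{-\|U-1\|_{\HS}^2/8}.
\end{equation}
If $X$ and $Y$ have orthonormal eigenvectors $\psi_i$ and $\psi'_j$, with eigenvalues $X_i$ and $Y_j$, then
\begin{equation}
\|U-1\|_{\HS}^2=\sum_{i,j}|e^{iX_i}-e^{iY_j}|^2\,|\langle\psi_i|\psi'_j\rangle|^2 .
\end{equation}
The same sum with $|X_i-Y_j|^2$ in place of $|e^{iX_i}-e^{iY_j}|^2$ is $\|X-Y\|_{\HS}^2$. Since $|X_i-Y_j|\leq1$, one gets $\frac12\|X-Y\|_{\HS}\leq\|U-1\|_{\HS}\leq\|X-Y\|_{\HS}$. Letting $m\to0$ proves (\ref{gauss}).

The third step is to construct $\cM$. Creating a fermion at $y$ must raise its potential at the origin by $G(y)$. That is, $W(k)=e^{ik\cdot\Phi}$ must satisfy $W(k)bW(k)^\dagger=\beta_k(b)$. I therefore take $\cM$ to be the crossed product $\cR\rtimes_\beta\mathbb{R}^N$, which is generated by $\cR$ and such a unitary group. Two standard facts about crossed products are needed \cite{HaagerupDual,Takesaki}.

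First, $\cM$ has automorphisms $\hat\beta_z$ that fix $\cR$ and shift $\Phi$ by $z$, and $\tau(A)=\tau_0(\int\hat\beta_z(A)\,d^Nz)$ is a faithful normal semifinite weight. It is a trace because $\tau_0$ is a $\beta$-invariant trace, and it obeys (\ref{tau}). If $B=\int b(k)W(k)\,d^Nk$ and $B'=\int b'(k)W(k)\,d^Nk$ have compactly supported coefficients in $\cR$, strongly continuous along with their adjoints, then
\begin{equation}
\tau(B^\dagger B')=(2\pi)^N\int\tau_0\big(b(k)^\dagger b'(k)\big)\,d^Nk .
\label{planch}
\end{equation}
Such operators are dense in the Hilbert space $L^2(\cM,\tau)$.

Second, whenever an automorphism $\gamma_g$ and a continuous unitary function $w(g,\cdot)$ satisfy (\ref{c1}) and (\ref{c2}), there is a unique automorphism $\alpha_g$ of $\cM$ with
\begin{equation}
\alpha_g(b)=\gamma_g(b),\qquad\alpha_g(W(k))=w(g,k)W(k).
\label{alpha}
\end{equation}
This is the invariance of crossed products under cocycle conjugacy.

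By (\ref{c3}), $\alpha_g\alpha_{g'}=\alpha_{g+g'}$. Each $\alpha_g$ commutes with $\hat\beta_z$ and preserves $\tau_0$, so it preserves $\tau$. The action is continuous in $g$ by (\ref{planch}). Now define $\Phi(g)=\alpha_g(\Phi)$. At $t=0$ all the operators in (\ref{wm}) are functions of the charges, which commute with each other and with $\Phi$. Therefore
\begin{equation}
\Phi_a(x,0)=\Phi_a+\sum_y[G(y-x)-G(y)]\,\sigma_a(y),
\end{equation}
where the sum converges in $\|\cdot\|_2$. This satisfies the constraint (\ref{constraint}) at $t=0$, and applying $\alpha_g$ gives the constraint at all times.

The uniform distribution of $\Phi$ in (\ref{tau}) is what the maximally mixed state of the screened theory becomes when the screening is removed. Let $v_m=\frac14\sum_yG^m(y)^2$, which diverges as $m\to0$. Let $b$ involve only a finite set $\Lambda$ of sites, and let $f$ be a Schwartz function whose Fourier transform $\hat f(k)=\int f(z)e^{-ik\cdot z}d^Nz$ vanishes for $|k|>k_0$. The sites outside $\Lambda$ contribute to $\tau_0(b\,e^{ik\cdot\Phi^m(0)})$ the factor $\prod_a\prod_{y\notin\Lambda}\cos[k_aG^m(y)/2]$. With $k=\kappa/\sqrt{v_m}$ this tends to $e^{-\kappa^2/2}$, and for small $m$ it is bounded by $e^{-\kappa^2/4}$ on the support of $\hat f$. The remaining factor is bounded and tends to $\tau_0(b)$. Fourier inversion and dominated convergence give
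\begin{equation}
\lim_{m\to0}\,(2\pi v_m)^{N/2}\,\tau_0\big(b\,f(\Phi^m(0))\big)=\tau(b\,f(\Phi)).
\end{equation}

One can now say precisely what (\ref{O}) means. The integrals over bounded spacetime regions are bounded positive operators that increase with the region. Their limit is the same for every increasing sequence of regions that exhausts spacetime. By Haagerup's theory of the extended positive part \cite{HaagerupOVW}, such a limit has a unique spectral resolution on $[0,\infty]$ by projections in $\cM$, and every state extends to these limits and respects monotone convergence. The limit is a densely defined self-adjoint operator just when its spectral projection at $\infty$ is zero. Since $O(A)$ is invariant, its spectral projections lie in $\cP$. Continuity in $t$ shows that $O(A)=0$ only for $A=0$, and clearly
\begin{equation}
O(B^\dagger AB)=B^\dagger O(A)B\qquad\text{for }B\in\cP .
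\label{module}
\end{equation}

The fourth step is to prove (i), so let $N\geq9$. Choose a Schwartz function $f$ that is everywhere positive and has $\hat f$ supported in $|k|\leq k_0$. For instance, convolve a Gaussian with $|\phi|^2$, where $\hat\phi$ is a smooth bump supported in $|k|\leq k_0/2$. Put $f_\ell=f(\Phi/\ell)$ for $\ell\geq1$. Equations (\ref{planch}) and (\ref{alpha}), followed by (\ref{gauss}) and (\ref{D}), give
\begin{equation}
\tau\big(f_\ell\,\alpha_g(f_\ell)\big)=\frac{\ell^N}{(2\pi)^N}\int|\hat f(k)|^2\,\tau_0(w(g,k/\ell))\,d^Nk\leq\frac{C\ell^N}{(1+r/\ell^2)^{N/2}} .
\label{return}
\end{equation}
Because $N/2>4$, this is integrable over spacetime:
\begin{equation}
\int dg\,\tau\big(f_\ell\,\alpha_g(f_\ell)\big)\leq C\ell^{N+8}.
\label{green}
\end{equation}

Let $T=O(f_1)$. Equation (\ref{green}) says that $\tau(f_1^{1/2}Tf_1^{1/2})$ is finite. The spectral projection $e$ of $T$ at $\infty$ must therefore have $\tau(f_1^{1/2}ef_1^{1/2})=0$. Since $\tau$ is faithful and $f_1$ has no kernel, $e=0$. The spectral projection $e'$ of $T$ at 0 has $O(e'f_1e')=0$ by (\ref{module}), so it vanishes too. Hence the spectral projections $e_n$ of $T$ for the intervals $[2^n,2^{n+1})$, $n\in\mathbb{Z}$, add up to 1. The bounded operators $V_n=f_1^{1/2}T^{-1/2}e_n$ then satisfy
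\begin{equation}
\sum_nO(V_n^\dagger V_n)=\sum_ne_n=1 .
\label{unity}
\end{equation}

In the language of \cite{CT}, the action $\alpha$ is integrable. The passage from such a partition of unity to a trace is standard, but it is short enough to give here. For positive $B\in\cP$ define the state
\begin{equation}
\Tr\,B=\sum_n\tau(V_nBV_n^\dagger).
\end{equation}
Because $\tau$ is an invariant trace,
\begin{equation}
\Tr\,O(A)=\sum_n\int dg\,\tau\big(A^{1/2}\alpha_{-g}(V_n^\dagger V_n)A^{1/2}\big)=\tau(A),
\end{equation}
which is (\ref{main}). All terms are nonnegative, so the order of sums and integrals is immaterial. By (\ref{module}) and (\ref{unity}), every positive $B\in\cP$ equals $\sum_nO(B^{1/2}V_n^\dagger V_nB^{1/2})$. This shows that (\ref{main}) determines the state uniquely, and also that $\Tr\,B=0$ only for $B=0$. For any $B\in\cP$, inserting (\ref{unity}) between $B^\dagger$ and $B$ gives
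\begin{equation}
\Tr(B^\dagger B)=\sum_{n,n'}\int dg\,\big\|\alpha_g(V_{n'})\,B\,V_n^\dagger\big\|^2_{L^2(\cM,\tau)} .
\end{equation}
The norm is unchanged if one takes the adjoint and applies $\alpha_{-g}$. Doing so, and relabeling $n\leftrightarrow n'$ and $g\to-g$, turns the right side into $\Tr(BB^\dagger)$. Thus $\Tr$ is a trace. It is semifinite because $\Tr\,e_n\leq2^{-n}\Tr\,T=2^{-n}\tau(f_1)$. If $\tau(A)$ is finite, then (\ref{main}) and faithfulness show that $O(A)$ has no spectral projection at $\infty$.

For bounded positive $B\in\cP$, equations (\ref{main}) and (\ref{module}) give
\begin{equation}
\Tr\big(B^{1/2}O(A)B^{1/2}\big)=\tau(A^{1/2}BA^{1/2}).
\label{density}
\end{equation}
Taking $B=\min(O(A),n)$ and $n\to\infty$ yields
\begin{equation}
\Tr\,[O(A)^2]=\int dg\,\tau\big(A^{1/2}\alpha_g(A)A^{1/2}\big).
\label{second}
\end{equation}
If $A=1_\Omega(\Phi)A\,1_\Omega(\Phi)$ with $\Omega$ bounded, then $A\leq Cf_1$. So $\tau(A)$ is finite, and (\ref{second}) is finite by (\ref{green}). Finally, the Cauchy-Schwarz inequality, with (\ref{main}), (\ref{green}), and (\ref{second}), gives
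\begin{equation}
\Tr\,1\geq\frac{[\Tr\,O(f_\ell)]^2}{\Tr\,[O(f_\ell)^2]}\geq c\,\frac{\ell^{2N}}{\ell^{N+8}}=c\,\ell^{N-8}
\end{equation}
for all $\ell\geq1$. Hence $\Tr\,1=\infty$, which completes the proof of (i).

The last step is to prove (ii), so let $N\leq8$. The idea is that the translates of $A$ are too numerous to fit into the available range of $\Phi$ without piling up. It is a noncommutative version of the recurrence arguments of Schmidt and Conze \cite{Schmidt,Conze}.

If some $O(A)$ had a nonzero spectral projection $e$ for an interval $(0,n]$, then $O(eAe)$ would be bounded and nonzero by (\ref{module}). It is therefore enough to rule out a positive $A\neq0$ with $O(A)\leq1$. Suppose there is one. Replacing it by the smaller nonzero operator $A^{1/2}e^{-\Phi^2}A^{1/2}$, one may assume that $\tau(A)$ is finite. Then $\omega(B)=\tau(AB)/\tau(A)$ is a normalized state on $\cM$. For $E_\ell=e^{-\Phi^2/(2\ell^2)}$ one has
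\begin{equation}
\int dg\,\omega(\alpha_g(E_\ell))=\frac{\tau\big(E_\ell^{1/2}O(A)E_\ell^{1/2}\big)}{\tau(A)}\leq\frac{(2\pi)^{N/2}\ell^N}{\tau(A)} .
\label{upper}
\end{equation}

To bound the left side from below, I claim that
\begin{equation}
\sup_g\big|\omega(w(g,k)W(k))-\tau_0(w(g,k))\big|\to0\qquad\text{as }k\to0 .
\label{uniform}
\end{equation}
Dropping $W(k)$ makes an error of at most $\omega(|W(k)-1|^2)^{1/2}$, which is independent of $g$ and tends to zero. By (\ref{c2}), conjugation with $w(g,k)$ sends $c_a^\dagger(\psi)$ to $c_a^\dagger(e^{ik_aG_g}e^{-ik_aG}\psi)$, which differs from it in norm by at most $|k|G(0)\|\psi\|$. Take any sequence $(g_j,k_j)$ with $k_j\to0$. Every weak limit point of $w(g_j,k_j)$ then commutes with all the fermion operators. Since $\cR$ has trivial center, each limit point is a multiple of the identity, on which $\omega$ and $\tau_0$ agree. The unit ball of $\cR$ is weakly compact and both states are weakly continuous on it, so $(\omega-\tau_0)(w(g_j,k_j))\to0$. This proves (\ref{uniform}).

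Now $\alpha_g(E_\ell)$ is the average of $w(g,k/\ell)W(k/\ell)$ over a standard Gaussian vector $k$. The probability that $|k|/\ell>k_0$ tends to zero as $\ell\to\infty$. So (\ref{uniform}), dominated convergence, and the lower bound in (\ref{gauss}) give
\begin{equation}
\omega(\alpha_g(E_\ell))\geq\left(1+\frac{D(g)^2}{2\ell^2}\right)^{-N/2}-\eta(\ell),
\end{equation}
where $\eta(\ell)$ is independent of $g$ and tends to zero. Fix $L$, use $D^2\leq Cr$, and integrate over $r\leq L\ell^2$. This region has volume of order $L^4\ell^8$, so the error term contributes $o(\ell^8)$. The rest of spacetime contributes a nonnegative amount. After rescaling $g$ by $\ell^2$, the lattice sum becomes a Riemann sum, and one obtains
\begin{equation}
\liminf_{\ell\to\infty}\,\ell^{-8}\!\int dg\,\omega(\alpha_g(E_\ell))\geq c\int_0^L\frac{s^3\,ds}{(1+Cs)^{N/2}},
\end{equation}
with $c$ and $C$ independent of $L$. For $N\leq8$ the right side diverges as $L\to\infty$, logarithmically if $N=8$. But by (\ref{upper}) the left side is at most $(2\pi)^{N/2}/\tau(A)$. This contradiction proves (ii).

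Two variations need no new argument. One can add neutral spins, with any finite-range translation-invariant interactions among themselves, and let the observations depend on them. They are included in $\cR$, with $\beta_k$ acting on them trivially, and $w(g,k)$ is unchanged. One can also sum over space at a single time, taking $\cP$ to be the operators invariant under spatial translations. Then $\ell^8$ becomes $\ell^6$ and $s^3$ becomes $s^2$ above, so (i) holds for $N\geq7$ and (ii) for $N\leq6$. This version does not involve the Hamiltonian at all.

For these sums, an unnormalizable state is not only permitted, as it was in \cite{Page12}, but required. Suppose that a theory has a faithful, translation-invariant, normalizable state $\omega$. Then $O(A)\leq1$ implies $\omega(A)\int dg\leq\omega(1)$ and hence $A=0$, so conclusion (ii) holds for that theory. This applies to the fermions without the constraints, and to the screened theory for every $m>0$ and every $N$. The long range of the constraints is what makes $\tau$ unnormalizable and so lets the sums exist.

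One might object that the numbers (\ref{example}) could be written down for any $N$, as ratios of densities per spacetime volume. What is gained for $N\geq9$ is that the $O_J$ exist as operators, so that the same rule applies to other states and can distinguish them. Any bounded density operator $\rho\in\cP$, normalizable or not, gives $p_J=\Tr(\rho\,O_J)\leq\|\rho\|\,\tau(A_J)$ by (\ref{density}), and hence normalized probabilities unless all the $p_J$ vanish. These do depend on $\rho$. For example, $O(f(\Phi))$ and $O(f(\Phi-z))$ have the same norm in $L^2(\cP,\Tr)$. By polarizing (\ref{second}) and using (\ref{planch}), their inner product is proportional to the Fourier transform at $z$ of $|\hat f(k)|^2\int dg\,\tau_0(w(g,k))$. This function is integrable by (\ref{return}) and (\ref{green}), so the inner product tends to zero at large $z$. The two operators are then not proportional, and the ratio of their expectation values varies with $\rho$.

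Much remains open. The potentials here exert no force on the fermions, and I have not determined the threshold for the spacetime sum when they do. The lattice does not expand, so the model says nothing directly about eternal inflation. In general relativity there are only four constraints per point, they are nonlinear, and the value of the Newtonian potential is not locally measurable, so the counting above cannot simply be carried over. Also, observers in a maximally mixed state are thermal fluctuations, and nothing here explains the order that we observe. What the model does establish is that an infinite, eternal, homogeneous universe, with local observations that count equally wherever and whenever they occur, can have normalized observational probabilities with no cutoff.

\end{document}
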